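\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ep}{\epsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lipschitz games via logit responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite game is \emph{$\delta$--Lipschitz} if no player can move the payoff of another by more than $\delta$. Azrieli and Shmaya showed that such a game, with $n$ players and at most $m$ strategies each, has a pure $\ep$--equilibrium whenever $\delta\le\ep/\sqrt{8n\log(2mn)}$. We give a simpler proof, with the same constant, directly from Brouwer's theorem. It takes a fixed point of the averaged logit response and computes one expectation. We also shorten the proof that the bound is nearly tight.
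\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Nash's theorem \cite{Nas-51} provides an equilibrium only to players who are willing to randomize. When each player has little influence on the others, one can hope to do without randomization at a small cost. Azrieli and Shmaya \cite{Azr-Shm-13} measure this influence by the \emph{Lipschitz constant} of the game. For a fixed number of strategies they show that a constant of order $1/\sqrt{n\log n}$ guarantees a pure $\ep$--equilibrium (Theorem~\ref{yes}), and that a constant of order $1/\sqrt n$ need not (Theorem~\ref{no}).

Their existence proof builds on Kalai's self--purification argument \cite{Kal-04}. Nash's theorem supplies a mixed equilibrium. The bounded differences inequality (\cite{McD-89}, \cite[Corollary 1.17]{Led-01}), usually derived from Hoeffding's lemma by a martingale argument, shows that each payoff is unlikely to be far from its mean. A union bound then yields a profile in the support of the equilibrium at which all payoffs are near their means, and the equilibrium conditions are transferred to that profile. We know of no simpler proof in the literature. Goldberg and Katzman \cite{Gol-Kat-23} round a mixed equilibrium of a polymatrix game deterministically, but need a Lipschitz constant of order $n^{-2/3}$.

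This paper shortens the argument by starting from a different mixed profile. Give each strategy $s$ of a player the weight $w_s=\sum_d e^{\lambda\cdot(\text{gain from replacing $s$ by $d$})}$, a function of her opponents' strategies. A pure profile at which all the strategies in use have small weight is an approximate equilibrium. The reciprocals $1/w_s$ add up to one, so Brouwer's theorem gives a mixed profile in which $s$ has probability $\bbe[1/w_s]$. The expected weight of the strategy she plays is then exactly $\sum_s\bbe[1/w_s]\,\bbe[w_s]$. Each of these products is bounded by applying, once per opponent, the fact that $t+1/t$ increases for $t\ge1$. Thus one function certifies the equilibrium and defines the fixed point. Nash's theorem, Hoeffding's lemma and the tail estimate all drop out, and payoffs are never compared with their means.

The one result that the proof quotes is Brouwer's theorem. Something of that strength is unavoidable, since Theorem~\ref{yes} implies Nash's theorem by an elementary argument \cite[Appendix A]{Azr-Shm-13}.

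The ingredients have precedents. The numbers $1/w_s$ are the logit choice probabilities used by McKelvey and Palfrey \cite{McK-Pal-95}. Our players respond to a single draw of the opponents' strategies instead of to their distribution, so the fixed point is an $n$--player version, with sample size one, of Osawa's sampling logit equilibrium \cite{Osa-26}. The multiplicative stability of logit probabilities is the basis of McSherry and Talwar's exponential mechanism \cite{McS-Tal-07}, which Steinke and Ullman \cite{Ste-Ull-17} use to prove tail bounds. Lemma~\ref{thelemma} below iterates a weak form of Kantorovich's inequality \cite{Kan-48}, and bounding a product of two integrals one coordinate at a time is a familiar device; see Maurey \cite{Mau-91}. What we believe to be new is the observation that this fixed point reduces the existence theorem to that inequality.

The two theorems are stated in Section~\ref{sec-setup}. Section~\ref{sec-proof-yes} proves existence. Section~\ref{sec-proof-no}, which is independent of it, proves near tightness.

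\section{Main results}\label{sec-setup}

Consider a game $G$ with players $1,\dots,n$, finite nonempty \emph{strategy sets} $A_i$ and \emph{payoff functions} $f_i:A\to\bbr$, where $A=\prod_iA_i$. Write $A_{-i}=\prod_{j\ne i}A_j$. A profile $a\in A$ is a \emph{pure $\ep$--equilibrium} if $f_i(d,a_{-i})-f_i(a)\le\ep$ for all $i$ and all $d\in A_i$. Call two points of a product set \emph{adjacent} if they differ in exactly one coordinate. Logarithms are natural.

\begin{definition}
The game $G$ belongs to $L(n,m,\delta)$ if $|A_i|\le m$ and
\[|f_i(s,a_{-i})-f_i(s,a'_{-i})|\le\delta\]
for all $i$, all $s\in A_i$ and all adjacent $a_{-i},a'_{-i}\in A_{-i}$.
\end{definition}

The first theorem is the main result of \cite{Azr-Shm-13}. The second appears there with $60$ in place of $12$.

\begin{theorem}\label{yes}
If $\ep>0$ and $\delta=\ep/\sqrt{8n\log(2mn)}$, then each game in $L(n,m,\delta)$ has a pure $\ep$--equilibrium.
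\end{theorem}

\begin{theorem}\label{no}
For all sufficiently large even $n$, some game in $L(n,2,12/\sqrt n)$ has payoffs in $[-1,1]$ and no pure $1/3$--equilibrium.
\end{theorem}

\begin{remark}
Let $\eta(G)$ be the largest amount by which one opponent can change a difference $f_i(d,\cdot)-f_i(s,\cdot)$. This variant of the Lipschitz constant is credited to Myerson in \cite{Azr-Shm-13}. Our proof of Theorem~\ref{yes} uses the Lipschitz property only through the inequality $\eta(G)\le2\delta$. It therefore applies verbatim whenever $\eta(G)\le\ep/\sqrt{2n\log(2mn)}$, which is twice the bound stated in \cite[Section 2]{Azr-Shm-13}.
\end{remark}

\section{Proof of Theorem~\ref{yes}}\label{sec-proof-yes}

We use Brouwer's theorem \cite{Bro-11}: a continuous map from a nonempty compact convex subset of a Euclidean space to itself has a fixed point. We also need the following inequality.

\begin{lemma}\label{thelemma}
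Let $w$ be a positive function on a product of $k$ finite probability spaces, and let $c\ge0$. If $w(b)\le e^c\,w(b')$ for all adjacent $b,b'$, then
\[\bbe[w]\,\bbe[1/w]\le(\cosh c)^k.\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k=1$, draw $b$ and $b'$ independently. The ratio $t=w(b)/w(b')$ lies in $[e^{-c},e^c]$ and has the same distribution as $1/t$, so
\[\bbe[w]\,\bbe[1/w]=\bbe[t]=\bbe\left[\frac{t+1/t}{2}\right]\le\cosh c.\]
For $k>1$, let $\bar w$ be the average of $w$ over the last coordinate. By the case $k=1$, the average of $1/w$ over that coordinate is at most $(\cosh c)/\bar w$. Averaging preserves the hypothesis, so by induction
\[\bbe[w]\,\bbe[1/w]\le\cosh c\cdot\bbe[\bar w]\,\bbe[1/\bar w]\le(\cosh c)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yes}]
Put $N=2mn$ and $\lambda=2(\log N)/\ep$. For each player $i$ and each $s\in A_i$ define
\[w_{i,s}(a_{-i})=\sum_{d\in A_i}e^{\lambda(f_i(d,a_{-i})-f_i(s,a_{-i}))}.\]
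When one opponent changes his strategy, each exponent moves by at most $c=2\lambda\delta=\sqrt{2(\log N)/n}$. Hence Lemma~\ref{thelemma} and the inequality $\cosh c\le e^{c^2/2}$ give, under every profile $\mu$ of independent mixed strategies,
\begin{equation}\label{product}
\bbe_\mu[w_{i,s}]\,\bbe_\mu[1/w_{i,s}]\le e^{nc^2/2}=N.
\end{equation}

The numbers $1/w_{i,s}(a_{-i})=e^{\lambda f_i(s,a_{-i})}/\sum_de^{\lambda f_i(d,a_{-i})}$, for $s\in A_i$, are positive and add up to one. So $\mu\mapsto\bigl(\bbe_\mu[1/w_{i,s}]\bigr)_{i,s}$ is a continuous map from the set of mixed profiles to itself. Let $\mu$ be a fixed point:
\begin{equation}\label{fixed}
\mu_i(s)=\bbe_\mu[1/w_{i,s}]\qquad\text{for all $i$ and all $s\in A_i$.}
\end{equation}
Draw $a$ from $\mu$. Since $a_i$ is independent of $a_{-i}$, it follows from \eqref{fixed} and \eqref{product} that
\[\bbe_\mu\Bigl[\sum_iw_{i,a_i}(a_{-i})\Bigr]=\sum_{i,s}\mu_i(s)\,\bbe_\mu[w_{i,s}]=\sum_{i,s}\bbe_\mu[1/w_{i,s}]\,\bbe_\mu[w_{i,s}]\le mnN<N^2=e^{\lambda\ep}.\]
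Therefore some pure profile $a$ satisfies
\[\sum_i\sum_{d\in A_i}e^{\lambda(f_i(d,a_{-i})-f_i(a))}=\sum_iw_{i,a_i}(a_{-i})<e^{\lambda\ep}.\]
Every term on the left is then less than $e^{\lambda\ep}$, so $a$ is a pure $\ep$--equilibrium.
\end{proof}

\begin{remark}
Concentration of measure is still present, in Lemma~\ref{thelemma}: with $w=e^{\lambda F}$, that lemma and the inequalities of Jensen and Markov give a Gaussian tail bound for a Lipschitz function $F$. The point of \eqref{fixed} is that the lemma is used as it stands, with no such conversion. In exchange, our argument says nothing about the realizations of a given Nash equilibrium, which the proof in \cite{Azr-Shm-13} also controls.
\end{remark}

\section{Proof of Theorem~\ref{no}}\label{sec-proof-no}

We keep the game of \cite[Section 4]{Azr-Shm-13}, a relative of the Gale--Berlekamp switching game, together with its zero--sum identity and its random matrix. That paper goes through a discrepancy lemma, proved with the central limit theorem and Chernoff's bound. We count the equilibria directly.

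Let $n=2k$ and $r=\lceil\sqrt k/25\rceil$, and let $M=(m_{ij})$ be a $k\times k$ matrix of signs. There are $k$ row players, who choose $x_i\in\{\pm1\}$, and $k$ column players, who choose $y_j\in\{\pm1\}$. Their \emph{scores} are
\[u_i=x_i\sum_jm_{ij}y_j\qquad\text{and}\qquad v_j=-y_j\sum_im_{ij}x_i.\]
A player's payoff is her score divided by $6r$ and then truncated to $[-1,1]$. One opponent moves a score by at most $2$, and hence a payoff by at most $1/(3r)<12/\sqrt n$. So the game is in $L(n,2,12/\sqrt n)$.

\begin{proof}[Proof of Theorem~\ref{no}]
A player who switches her strategy negates her payoff. In a pure $1/3$--equilibrium every payoff is therefore at least $-1/6$, and every score is at least $-r$. It follows that $\sum_jv_j=-\sum_iu_i\le kr$, so the numbers $v_j+r$ are nonnegative integers with sum at most $2kr$. This confines $(v_1,\dots,v_k)$ to a fixed set of size
\[\binom{2kr+k}{k}\le\bigl(e(2r+1)\bigr)^k.\]

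Now let the $m_{ij}$ be independent uniform signs. At a fixed profile the $v_j$ are independent, and each is a sum of $k$ independent uniform signs. Each thus takes any given value with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}$, which is less than $1/\sqrt k$ for large $k$ by Stirling's formula. Summing over the $4^k$ profiles, the expected number of pure $1/3$--equilibria is at most
\[\left(\frac{4e(2r+1)}{\sqrt k}\right)^k.\]
The base tends to $8e/25<1$. For large $k$ the expectation is less than one, so some matrix $M$ gives a game with no pure $1/3$--equilibrium.
\end{proof}

\end{document}
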